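# Smoothing submanifolds of positive reach: no loss, optimal rates, and the medial axis

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A$ be a nonempty closed subset of a complete connected Riemannian manifold, with distance function $d_A$. Let $\operatorname{Ax}A$ be the closure of the set of points joined to $A$ by more than one shortest geodesic. In $\mathbb R^d$ this is the closed medial axis. The *local feature size* and the *reach* are
$$\operatorname{lfs}_A(p)=d(p,\operatorname{Ax}A),\qquad \operatorname{rch}A=\inf_{p\in A}\operatorname{lfs}_A(p).$$
Submanifolds are embedded, have no boundary, and are closed as subsets. They need not be compact or connected. Throughout, $1\le n<d$ and $0<R<\infty$. Norms of tensors are operator norms, and $d_H$ is the Hausdorff distance.

### Previous results

Dal Poz Kouřimská, Lieutier and Wintraecken [DLW] proved that a compact submanifold of $\mathbb R^d$ of reach $R$ is $\varepsilon$-close, in the $C^1$ sense, to a $C^\infty$ submanifold of reach at least $R-\varepsilon$. They remark that one can *either* drop compactness *or* remove the loss of reach, the latter by a dilation. Their theorem gives no bounds on higher derivatives, and their proof mollifies to accuracy of order $\varepsilon^4$ for a loss of $\varepsilon$.

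Durumeric [D] had earlier used mollifiers for this problem. In a Riemannian ambient space he obtained smooth approximants with only some smaller lower bound on the reach, and pointed out the difficulty of controlling normal curvatures there. Quantitative constructions from manifold fitting lose a constant factor. For example, [FILN] obtains reach $cR/n^6$ from noisy samples.

### New results

Our first theorem removes the compactness assumption and the loss together.

**Theorem A (no loss).** Let $M\subset\mathbb R^d$ be an $n$-dimensional submanifold with $\operatorname{rch}M\ge R$, and let $\varepsilon>0$. There are a real-analytic submanifold $M'$ with $\operatorname{rch}M'\ge R$ and a $C^1$ diffeomorphism $F:M\to M'$ with $\|dF-\mathrm{id}\|\le\varepsilon$ everywhere, in each of the following forms.

- (a) If $n=1$ or $n=d-1$: $M'\subset\mathbb R^d$ and $|F(p)-p|\le\varepsilon$.
- (b) For every $n$: $M'\subset\mathbb R^{d+1}$ and $|F(p)-p|\le\varepsilon$.
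- (c) For every $n$: $M'\subset\mathbb R^d$ and $|F(p)-p|\le\varepsilon(1+|p|^{1/2})$.

Moreover, every closed set $\emptyset\ne A\subsetneq\mathbb R^d$ of reach at least $R$ is within Hausdorff distance $\varepsilon$ of a closed domain with analytic boundary and reach at least $R$.

Part (a) covers all curves and surfaces in $\mathbb R^3$. For $2\le n\le d-2$, I do not know whether uniformly small displacement is always possible inside $\mathbb R^d$.

**Theorem B (rates).** There are positive constants $c_n,C_n,C_{n,k}$, independent of $d$, with the following property. Let $M\subset\mathbb R^d$ be an $n$-dimensional submanifold with $\operatorname{rch}M\ge R$, and let $0<h\le c_nR$. Then there are a $C^\infty$ submanifold $M_h\subset \mathbb R^d$ and a $C^1$ diffeomorphism $F:M\to M_h$ with
$$\operatorname{rch}M_h\ge R-C_n\frac{h^2}R,\qquad |F(p)-p|\le \frac{h^2}R,\qquad \|dF-\mathrm{id}\|\le C_n\frac hR .$$
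The second fundamental form of $M_h$ satisfies $\|\nabla^k\mathrm{II}\|\le C_{n,k}/(Rh^k)$ for all $k\ge0$.

So a loss of $\varepsilon$ requires smoothing only at scale $\varepsilon^{1/2}$.

**Theorem C (medial axis, any ambient manifold).** Let $M$ be a locally $C^{1,1}$ submanifold of a complete connected smooth Riemannian manifold $N$. Let $K\subset N\setminus\operatorname{Ax}M$ be closed in $N$, with $d_M$ bounded on $K$. Then every strong (Whitney) $C^1$ neighbourhood of the inclusion contains an embedding $F$ whose image $M'$ is a $C^\infty$ submanifold with $K\cap\operatorname{Ax}M'=\emptyset$. If $N=\mathbb R^d$, then $M'$ can be taken analytic.

If $\operatorname{rch}M\ge R$, the choice $K=\{d_M\le R-\varepsilon/2\}$ gives $\operatorname{rch}M'\ge R-\varepsilon$. So the theorem of [DLW] holds in every complete Riemannian manifold. If $M$ is compact and $\operatorname{Ax}M\neq\emptyset$, the choice $K=\bigcup_p\bar B(p,\operatorname{lfs}_M(p)-\varepsilon/2)$ gives the pointwise bound
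$$\operatorname{lfs}_{M'}(F(p))\ge\operatorname{lfs}_M(p)-\varepsilon\qquad\text{for all }p\in M.$$

**Theorem D (sharpness).** Let $n\ge1$.

1. There is a hypersurface $M\subset\mathbb R^{n+1}$ of reach $1$ with the following property. Let $F:M\to M'$ be a homeomorphism onto a hypersurface of reach at least $1$, with $|F(p)-p|\le\frac12$ everywhere and $|F(p)-p|\to0$ as $|p|\to\infty$. Then $M'$ is not $C^2$.
2. Let $K,\Lambda>0$ and let $m>512K^2\Lambda$ be an integer. There are $c>0$ and a compact hypersurface $M\subset\mathbb R^{n+1}$, of reach $1$ and diameter at most $4m+4$, such that the following holds for all small $h$. Let $F:M\to M'$ be a $C^1$ diffeomorphism onto a smooth hypersurface, with $|F(p)-p|\le\Lambda h^2$, $\|\nabla \mathrm{II}_{M'}\|\le K/h$ and $\operatorname{rch}M'\ge\frac12$. Then
$$\operatorname{rch}M'\le1-ch^2,\qquad \sup|F(p)-p|\ge ch^2,\qquad\sup\|dF-\mathrm{id}\|\ge ch .$$

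Thus the error in Theorem A(a) cannot be made to decay at infinity, and the three rates in Theorem B are optimal. For compact $M$, dilating $M_h$ restores reach $R$ with displacement $O(\operatorname{diam}(M)\,h^2/R^2)$. Part 2 shows that the factor $\operatorname{diam}M$ is necessary.

## 2. Preliminaries

Write $\pi_A$ for the nearest-point projection. We use the following known facts in $\mathbb R^d$.

**(F1)** A topological submanifold of positive reach is locally $C^{1,1}$ [L]. By [F, 4.18], a $C^1$ submanifold has reach at least $R$ if and only if
$$\operatorname{dist}(q-p,T_pM)\le |q-p|^2/(2R)\qquad(p,q\in M).\tag{1}$$

**(F2)** [F, 4.8] Let $\operatorname{rch}A\ge R$. Off $A\cup\operatorname{Ax}A$, the function $d_A$ is $C^1$ with unit gradient. For $r<R$, the map $\pi_A$ is $R/(R-r)$-Lipschitz on $\{d_A\le r\}$. If $\nu$ is a unit normal to $A$ at $p$, then $d_A(p+t\nu)=t$ for $0\le t\le\operatorname{lfs}_A(p)$.

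**(F3)** [BLW] If $\operatorname{rch}A\ge R$, the intersection of $A$ with a closed ball of radius less than $R$ is path connected or empty. In particular, distinct components of $A$ are at least $2R$ apart.

By Jordan–Brouwer separation, a hypersurface $M$ of reach at least $R$ has a signed distance function $u$ that changes sign across $M$. It is $1$-Lipschitz on $\mathbb R^d$. On $\{|u|<R\}$ it is $C^1$, and $\nu=\nabla u$ satisfies $\nu=\nu\circ\pi_M$. Since $u(p\pm R\nu(p))=\pm R$ for $p\in M$, both vectors $R(\nu(p)+\nu(q))\pm(q-p)$ have length at least $2R$. Adding their squares gives
$$|\nu(p)-\nu(q)|\le|p-q|/R\qquad(p,q\in M).\tag{2}$$

The constants in the next two standard lemmas are absolute.

**Lemma 1.** Let $\operatorname{rch}M\ge R$ and $p\in M$. Use coordinates $(s,z)\in T_pM\oplus (T_pM)^\perp$ centred at $p$. Then $M\cap\{|s|,|z|<R/10\}$ is the graph of a function $f$ on $\{|s|<R/10\}$, with
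$$\|Df(s)\|\le2|s|/R,\qquad \|D^2f(s)\|\le(1+C|s|^2/R^2)/R\quad\text{a.e.}$$

*Proof.* Where a local graph is twice differentiable, (1) and polarization give
$$\|D^2f\|\le(1+\|Df\|^2)^{3/2}/R.\tag{3}$$
On a ball about $0$ of radius at most $R/10$ on which $\|Df\|\le1/2$, this gives $\|Df\|\le2|s|/R\le1/5$. Since $M$ is closed, the graph therefore continues to radius $R/10$, with the stated bounds. A second point of $M$ in the box over the same $s$ would violate (1). ∎

**Lemma 2.** Let $M,M'$ be $n$-dimensional submanifolds of reach at least $1/2$, with $M\subset\{d_{M'}\le\delta\}$ and $\delta$ small. Then $F=\pi_{M'}|_M$ is a homeomorphism onto a union of components of $M'$, and corresponding tangent spaces make an angle $O(\sqrt\delta)$. If $d_H(M,M')\le\delta$ and $M'$ is smooth, then $F$ is a $C^1$ diffeomorphism onto $M'$ with $\|dF-\mathrm{id}\|=O(\sqrt\delta)$.

*Proof.* For a unit vector $v\in T_pM$, Lemma 1 gives $q=p+\sqrt\delta\,v+O(\delta)$ in $M$. Applying (1) to $F(p),F(q)$ gives $\operatorname{dist}(v,T_{F(p)}M')=O(\sqrt\delta)$.

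If $F(p)=F(q)$ with $p\ne q$, then $q-p$ is normal to $M'$ at $F(p)$ and has length at most $2\delta$. By (1) it is almost tangent to $M$ at $p$, a contradiction. So $F$ is injective. It is open by invariance of domain, and closed because it is proper. If $d_H(M,M')\le\delta$, it is onto by (F3).

For smooth $M'$ we have $D\pi_{M'}(p)=(I-S)^{-1}P$. Here $P$ is the projection onto $T_{F(p)}M'$, and $S=O(\delta)$ is the shape operator of the normal vector $p-F(p)$. This gives the last claim. ∎

## 3. Proof of Theorem B

The next lemma shows that, once curvature is controlled, the loss of reach is linear in the displacement. The much larger tilt of the tangent spaces plays no role. A similar critical point argument appears in [D].

**Lemma 3.** Let $\operatorname{rch}M\ge r$, and let $M'$ be a smooth submanifold with $\|\mathrm{II}\|\le1/r$. If a continuous surjection $M\to M'$ moves points by at most $\delta$, then $\operatorname{rch}M'\ge r-2\delta$.

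*Proof.* Suppose $x$ has two nearest points on $M'$, at distance $t<r-2\delta$. They have preimages in $M\cap\bar B(x,t+\delta)$, which is connected by (F3). So they lie in the same component of $U=M'\cap B(x,r)$.

On $U$, the function $\frac12|y-x|^2$ has Hessian $\langle\cdot,\cdot\rangle+\langle\mathrm{II},y-x\rangle>0$, so all its critical points in $U$ are nondegenerate minima. The function is proper on $M'$, so every downward gradient trajectory in $U$ converges to one of them. The basins are open and disjoint. Hence each component of $U$ contains only one critical point, a contradiction. ∎

**The construction.** Rescale so that $h=1$, and put $\eta=1/R\le c_n$. Fix a smooth $\chi:\mathbb R\to[0,\infty)$, positive exactly on $(-\infty,1)$, such that $\varphi(s)=\chi(|s|^2)$ has integral $1$ on $\mathbb R^n$. For $d_M(x)<1/2$, let $\mu_x$ be the probability measure on $M$ proportional to $\chi(|x-y|^2)\,d\mathrm{vol}(y)$. Put
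$$m(x)=\int y\,d\mu_x(y),\qquad \bar P(x)=\int P_y\,d\mu_x(y),$$
where $P_y$ is the orthogonal projection onto $T_yM$. By Lemma 1, $\bar P(x)=P_{\pi_M(x)}+O(\eta)$. Let $P(x)$ be the spectral projection of $\bar P(x)$ for its $n$ eigenvalues near $1$. Define
$$M_h=\{x:\ d_M(x)<2\eta,\ \ x-m(x)\in\operatorname{im}P(x)\}.$$
Equations of this type are standard in manifold fitting [FILN, YX]. We show that $M_h$ agrees with a plain convolution up to a cubic error in $\eta$.

**Local form.** Fix $p\in M$ and take $f$ from Lemma 1. On $|t|\le3$ we have $|f|+\|Df\|\le C\eta$ and $\|D^2f\|\le\eta+C\eta^3$. For $|s|<2$ we have $|f(s)|\le3\eta$ and, since $\varphi$ is even, $|\varphi*f(s)-f(s)|\le0.6\,\eta$.

Every point of the box $Q=\{|s|,|z|<2\}$ with $d_M<2\eta$ has the form $x=(s,\eta\zeta)$ with $|\zeta|<6$. Write $O_*(\eta^j)$ for a smooth function of $(s,\zeta)$, on $|s|<2$, $|\zeta|\le6$, whose $k$-th derivative is bounded by $C(n,k)\eta^j$ for every $k\ge0$.

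At $y=(t,f(t))$, the unnormalized density of $\mu_x$ with respect to $dt$ is
$$\chi\big(|s-t|^2+\eta^2|\zeta-f(t)/\eta|^2\big)\sqrt{\det(I+Df(t)^TDf(t))}=\varphi(s-t)+O_*(\eta^2),$$
uniformly in $|t|\le3$. Hence
$$m(x)=\big(s+O_*(\eta^2),\ \varphi*f(s)+O_*(\eta^3)\big),\qquad\bar P(x)=P_p+O_*(\eta).$$
The formula $P=\frac1{2\pi i}\oint_{|\lambda-1|=1/2}(\lambda-\bar P)^{-1}d\lambda$ gives $P=P_p+O_*(\eta)$. So $\operatorname{im}P(x)$ is the graph of a linear map $T_pM\to(T_pM)^\perp$ of size $O_*(\eta)$. The condition $x-m(x)\in\operatorname{im}P(x)$ therefore reads
$$\zeta=\eta^{-1}\varphi*f(s)+E(s,\zeta),\qquad E=O_*(\eta^2).$$

For $c_n$ small, the right side is a contraction of $\{|\zeta|\le6\}$ into its interior. So there is a unique solution $\zeta(s)$, and it is smooth. Repeated differentiation of the equation shows $\zeta(s)=O_*(1)$. Thus
$$g:=\eta\zeta=\varphi*f+O_*(\eta^3).$$
In particular
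$$|g-f|\le\eta,\qquad \|D^2g\|\le\eta+C_n\eta^3,\qquad \|D^kg\|\le C_{n,k}\eta,$$
and $M_h\cap Q$ is the graph of $g$. None of these estimates involves $d$.

**Conclusion.** The set $M_h$ is a closed smooth submanifold with $\|\mathrm{II}\|\le\eta+C_n\eta^3$. The tensor $\nabla^k\mathrm{II}$ is a universal polynomial in the derivatives of $g$ and in $(I+Dg^TDg)^{-1}$. Each of its terms contains a derivative of $g$, so $\|\nabla^k\mathrm{II}\|\le C_{n,k}\eta$.

The fibre of $\pi_M:M_h\to M$ over $p$ is the single point $(0,g(0))$. So this map is a proper continuous bijection, hence a homeomorphism, and it moves points by at most $\eta$. Lemma 3 gives
$$\operatorname{rch}M_h\ge(\eta+C_n\eta^3)^{-1}-2\eta\ge R-(C_n+2)\eta.$$
Lemma 2, applied in units of $R$ with $\delta=\eta^2$, supplies $F$. Scaling back gives the theorem. ∎

## 4. Proof of Theorem C

We express the condition $x\notin\operatorname{Ax}M$ through strict convexity of the squared distance. Strict convexity survives mollification, as in Greene and Wu [GW]. We use the standard approximation and openness theorems for the strong topologies [H, Ch. 2], and Whitney's analytic versions [W].

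By Whitney's theorem, $M$ is $C^1$ diffeomorphic to an analytic submanifold $M_0$ of a Euclidean space. Extend this diffeomorphism to a $C^1$ map from a neighbourhood of $M$ to $M_0$, approximate it by a smooth map, and restrict to $M$. The result is a locally $C^{1,1}$ diffeomorphism. Let $f:M_0\to M$ be its inverse, which is also locally $C^{1,1}$. Write $\nabla^2$ for the Hessian on $M_0$, and put $E_x=\frac12d(x,\cdot)^2$.

**Claim.** Let $x_0\notin\operatorname{Ax}M$ and $\pi_M(x_0)=p_0=f(y_0)$. Then $x_0$ is not a cut point of $p_0$. Moreover, there is $c>0$ such that $\nabla^2(E_x\circ f)\ge c$ almost everywhere on a fixed neighbourhood of $y_0$, for all $x$ near $x_0$.

*Proof.* For $x\notin\operatorname{Ax}M$, write the shortest geodesic from $M$ to $x$ as $\exp(tv_x)$, $0\le t\le1$. The map $x\mapsto v_x$ into the normal bundle is continuous and injective. By invariance of domain, its image $\mathcal O$ is open.

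Put $v_0=v_{x_0}$ and choose $\lambda>1$ with $\lambda v_0\in\mathcal O$. The geodesic $\gamma(t)=\exp(tv_0)$ minimizes slightly beyond $t=\lambda$. So neither $\gamma(1)$ nor $\gamma(\lambda)$ is a cut point of $p_0$, and the squared distance is smooth near both pairs.

For a normal vector $v$ near $v_0$, based at $p$, put
$$G_v=E_{\exp v}-\lambda^{-1}E_{\exp\lambda v}.$$
This function on $N$ has a critical point at $p$. For $\tau\in\{1,\lambda\}$, the number $\tau^{-1}\operatorname{Hess}_{p_0}E_{\gamma(\tau)}(\xi,\xi)$ is the minimum of the index form along $\gamma|_{[0,\tau]}$, over fields with end values $\xi$ and $0$. Only the Jacobi field attains this minimum. For $\xi\ne0$, the minimizer for $\tau=1$, extended by zero, is not a Jacobi field on $[0,\lambda]$. Hence $\operatorname{Hess}_{p_0}G_{v_0}>0$. By continuity, $\operatorname{Hess}_pG_v$ is uniformly positive for $v$ near $v_0$.

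Let $f$ be twice differentiable at a point $y$ near $y_0$. Choose a normal vector $v$ at $f(y)$, with $v\to v_0$ as $y\to y_0$. Since $\lambda v\in\mathcal O$, the function $E_{\exp\lambda v}\circ f$ has a minimum at $y$. Therefore
$$\nabla^2(E_{\exp v}\circ f)(y)\ge\operatorname{Hess}G_v(df,df)\ge2c$$
for a fixed $c>0$. The second derivatives of $f$ are locally bounded. So replacing $\exp v$ by any $x$ near $x_0$ changes the left side by less than $c$, once the neighbourhoods are small. ∎

For each $x_0\in K$, choose a small geodesically convex open ball $V\ni y_0$ and a compact neighbourhood $W\subset N\setminus\operatorname{Ax}M$ of $x_0$ such that:

- $W$ and $f(V)$ have diameter at most $1$, and $\pi_M(W)\subset f(V)$;
- no point of $W$ is a cut point of a point of $f(\bar V)$;
- the bound of the Claim holds on a neighbourhood of $\bar V$ for all $x\in W$.

By compactness and uniqueness of nearest points,
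$$\beta=\inf\{d(x,f(y))-d_M(x):\ x\in W,\ y\notin V\}>0.$$
Let $Z=\{y:d(f(y),W)\le\max_Wd_M+2\}$, a compact set containing $\bar V$. Cover $K$ by the interiors of a locally finite family of such sets $W$. Since $d_M$ is bounded on $K$, the corresponding sets $Z$ also form a locally finite family.

Embed $N$ properly in a Euclidean space, with smooth tubular retraction $\mathrm{pr}$. If $N=\mathbb R^d$, use the identity. Let $(\psi_i)$ be a locally finite partition of unity on $M_0$ with compact supports in charts. Put
$$f'=\mathrm{pr}\Big(\sum_i\psi_i\,(\varphi_{\epsilon_i}*f)\Big),$$
where $\varphi_{\epsilon_i}*$ is mollification at scale $\epsilon_i$ in the $i$-th chart. As the relevant $\epsilon_i$ tend to $0$, we have $f'\to f$ in $C^1$ on compact sets. Also, uniformly on $W\times\bar V$,
$$\nabla^2(E_x\circ f')=\sum_i\psi_i\,\varphi_{\epsilon_i}*\nabla^2(E_x\circ f)+o(1).$$
Indeed, $\sum\psi_i=1$, so derivatives of $\psi_i$ only multiply $\varphi_{\epsilon_i}*f-f$ and its first derivative. And in a chart, $\nabla^2(E_x\circ\mathrm{pr}\circ f)$ is affine in the bounded second derivatives of $f$, with continuous coefficients.

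For each $W$ we require that $d(f',f)<\beta/2$ on $Z$. We also require, on $W\times\bar V$, that $x$ is not a cut point of $f'(y)$ and that $\nabla^2(E_x\circ f')>0$. These conditions hold when finitely many $\epsilon_i$ are small, and each $\epsilon_i$ occurs in finitely many of them. So they can all be met. We can also arrange that $f'$ is a proper embedding, that $d(f',f)<1$, and that $F=f'\circ f^{-1}$ lies in the given neighbourhood. All these conditions are open in the strong $C^2$ topology, so for $N=\mathbb R^d$ we may take $f'$ analytic.

For $x\in W$, every minimizer of $E_x\circ f'$ lies in $Z$, and hence in $V$ by the choice of $\beta$. By strict convexity the minimizer is unique. Its image is joined to $x$ by a unique shortest geodesic. Thus the interior of $W$ misses $\operatorname{Ax}f'(M_0)$, which proves the theorem. ∎

**Corollary 4.** Let $M\subset\mathbb R^d$ be a submanifold with $\operatorname{lfs}_M>1$ everywhere, and let $\varepsilon>0$. There is a $C^1$ diffeomorphism $F$ from $M$ onto an analytic submanifold $M'$ with $\operatorname{lfs}_{M'}>1$, such that $|F(p)-p|\le\varepsilon$ and $\|dF-\mathrm{id}\|\le\varepsilon$.

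The hypothesis holds if $M$ is $C^1$ and there is a continuous $\vartheta:M\to(0,\frac13]$ with
$$2\operatorname{dist}(q-p,T_pM)\le(1-\vartheta(p))|q-p|^2\qquad\text{whenever }p,q\in M,\ |q-p|\le3.\tag{4}$$

*Proof.* The set $K=\{x:d_M(x)\le1+\min(1,d(x,\operatorname{Ax}M))\}$ is a closed neighbourhood of $\{d_M\le1\}$ that misses $\operatorname{Ax}M$. By (F1), Theorem C applies. Take $F$ so close to the inclusion that $\bar B(F(p),1)\subset K$ for all $p$.

For the second statement, note that the inequality in (4) is automatic when $|q-p|\ge3$. If $x$ has distinct nearest points $p,q$, then
$$|q-p|^2=2\langle q-p,x-p\rangle\le d_M(x)(1-\vartheta(p))|q-p|^2.$$
Passing to limits, every $x\in\operatorname{Ax}M$ has a nearest point $p$ with $d_M(x)\ge(1-\vartheta(p))^{-1}>1$. ∎

## 5. Proof of Theorem A

By Corollary 4, it suffices to deform $M$ so that its local feature size strictly exceeds $R$ everywhere. A bounded radial displacement stretches the radial direction much less than the others. Such an anisotropic stretch can decrease the reach, as when a circle becomes an ellipse. For hypersurfaces we cancel this effect by averaging the signed distance in the radial direction.

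It is enough to obtain errors that tend to $0$ with $\varepsilon$. Fix a small $\varepsilon\le1/100$. For $L$ large, depending on $\varepsilon$, put
$$\rho(x)=\sqrt{L^2+|x|^2},\qquad e=x/\rho=\nabla\rho .$$
Unless stated otherwise, we scale so that $R=1$.

### 5.1 Hypersurfaces

**Proposition 5.** Every hypersurface $M$ of reach at least $1$ is within Hausdorff distance $3\varepsilon$ of an analytic hypersurface with $\operatorname{lfs}>1$ everywhere.

Together with Lemma 2, this proves (a) for $n=d-1$.

*Proof.* Define
$$b=\varepsilon(\rho^{-1}-\rho^{-5/4})x,\quad \alpha=\varepsilon(\rho^{-1}-\tfrac54\rho^{-5/4}),\quad\theta=\tfrac\varepsilon4\rho^{-5/4},\quad a=\sqrt{2\alpha}\,e.$$
Then $|b|\le\varepsilon$ and $|a|^2\le2\alpha$. Differentiation gives
$$S:=Db=(\alpha+\theta)I-\tfrac12aa^T.\tag{5}$$
Let $\mathbb E$ denote the average over $t\in[-\sqrt3,\sqrt3]$, so that $\mathbb Et=0$ and $\mathbb Et^2=1$. With $u$ the signed distance to $M$, put
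$$\Psi_t(x)=x-b(x)+ta(x),\qquad w(x)=\mathbb E\,u(\Psi_t(x)),\qquad M_1=\{w=0\}.$$
For large $L$ we have $|\Psi_t(x)-x|\le2\varepsilon$, so $|w-u|\le2\varepsilon$. The intermediate value theorem along normals then gives $d_H(M,M_1)\le2\varepsilon$. The function $w$ is $C^1$ near $M_1$. We show that $\nabla w\ne0$ on $M_1$ and that $M_1$ satisfies (4). Corollary 4 then finishes the proof.

**Step 1: an exact inequality.** On $\{|u|\le1/2\}$, the field $\nu=\nabla u$ is $2$-Lipschitz, by (2) and (F2). On this set put $c(X)=X-(1+u(X))\nu(X)$. Then $u(c(X))=-1$ and $u(c(X)+2\nu(X))=1$.

For two points $X,Y$ of this set, let $k=c(Y)-c(X)$. Since $u$ is $1$-Lipschitz, $|k+2\nu(Y)|\ge2$. Equivalently, $\langle k,\nu(Y)\rangle\ge-|k|^2/4$. Hence
$$|Y-c(X)|^2-(1+u(Y))^2=|k|^2+2(1+u(Y))\langle k,\nu(Y)\rangle\ge|k|^2/4.$$
Write $Z=Y-X$, $f=u(X)$ and $g=u(Y)-u(X)$. Substituting $Y-c(X)=Z+(1+f)\nu(X)$ gives
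$$2g-2\langle Z,\nu(X)\rangle\le\frac{|Z|^2-g^2-|k|^2/4}{1+f}.\tag{6}$$

**Step 2: expansions.** Fix $x,y\in M_1$ with $z=y-x$ and $|z|\le3$. Put $h=\rho(x)^{-1/2}$. From now on $a,\alpha,\theta,S$ are evaluated at $x$ unless indicated. Implied constants are independent of $x,y,t,L$. On $\bar B(x,3)$,
$$a=O(h),\quad Db=O(h^2),\quad Da=O(h^3),\quad D^2a,\ D^2b=O(h^4).$$

Take $X=X_t=\Psi_t(x)$ and $Y=\Psi_t(y)$. Then $Z,f,g,k$ are functions of $t$, and $\mathbb Ef=\mathbb Eg=0$. Taylor's formula gives
$$Z=D\Psi_t(x)z+O(h^4|z|^2)=z-Sz+O(h^3|z|).\tag{7}$$
We will repeatedly use that a function of $t$ with mean zero is bounded by the $L^1$ norm of its derivative.

Put $\nu_0=\nu(X_0)$ and $a_0=\langle a,\nu_0\rangle$. Then $\nu(X)=\nu_0+O(h)$ and $f'=a_0+O(h^2)$. Hence
$$f=ta_0+O(h^2),\qquad\mathbb E(1+f)^{-1}=1+a_0^2+O(h^3).\tag{8}$$

Next,
$$g'=\langle\nu(Y),a(y)\rangle-\langle\nu(X),a\rangle=\langle\nu(Y)-\nu(X),a\rangle+O(h^3|z|),$$
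so $g=O(h|z|)$. The identity $k=Z-(1+f)(\nu(Y)-\nu(X))-g\nu(Y)$ now gives
$$\nu(Y)-\nu(X)=z-k+O(h|z|).$$
Thus $g'=\langle a,z\rangle+O(h|k|+h^2|z|)$. With $\kappa=\mathbb E|k|$, it follows that $g=t\langle a,z\rangle+O(h\kappa+h^2|z|)$. Consequently
$$\mathbb E\,\frac{g^2+|k|^2/4}{1+f}\ \ge\ \langle a,z\rangle^2-Ch^2|z|\kappa-Ch^3|z|^2+\frac{\kappa^2}8\ \ge\ \langle a,z\rangle^2-C'h^3|z|^2.\tag{9}$$

Now average (6). By (7), the left side becomes $-2\langle\nabla w(x),z\rangle+O(h^4|z|^2)$. By (7)–(9), the right side is at most
$$(1+a_0^2)|z|^2-2\langle Sz,z\rangle-\langle a,z\rangle^2+O(h^3|z|^2).$$
By (5), the terms in $\langle a,z\rangle^2$ cancel. The same argument applies to $-u$, so
$$2|\langle\nabla w(x),z\rangle|\le\big(1+a_0^2-2\alpha-2\theta+O(h^3)\big)|z|^2.\tag{10}$$

**Step 3: the gradient.** Let $\bar\nu=\mathbb E\nu(X)=\nu_0+O(h)$. Since $\pi_M(X)=X-f\nu(X)$, (8) gives
$$\pi_M(X_t)-\pi_M(X_0)=t(a-a_0\nu_0)+O(h^2).$$
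By (2),
$$1-|\bar\nu|^2=\mathbb E|\nu(X)-\bar\nu|^2\le\mathbb E|\nu(X)-\nu_0|^2\le2\alpha-a_0^2+O(h^3).$$
Also $\nabla w(x)=(I-S)\bar\nu+O(h^3)$. Using (5) again,
$$|\nabla w(x)|\ge|\bar\nu|\big(1-\langle S\nu_0,\nu_0\rangle\big)-O(h^3)\ge1+a_0^2-2\alpha-\theta-O(h^3).\tag{11}$$

So $M_1$ is a $C^1$ hypersurface. Dividing (10) by (11) gives
$$2\operatorname{dist}(z,T_xM_1)\le(1-\theta+O(h^3))|z|^2.$$
Finally, $\theta=\frac\varepsilon4h^{5/2}$ and $h\le L^{-1/2}$. So for large $L$, condition (4) holds with $\vartheta=\theta/2$. ∎

### 5.2 Arbitrary closed sets

Scale so that $R=2$, and let $\operatorname{rch}A\ge2$. By (F2), $\Sigma=\{d_A=1\}$ is a $C^1$ hypersurface whose open tangent unit balls, on both sides, miss $\Sigma$. So $\operatorname{rch}\Sigma\ge1$ by (1). Let $u$ be its signed distance, negative on $A$. Moving along normals shows that $d_A=(u+1)_+$.

Let $\Sigma'$ be given by Proposition 5. By Lemma 2, it is a normal graph over $\Sigma$ of height at most $3\varepsilon$. So its signed distance $u'$ can be chosen to have the sign of $u$ wherever $|u|>3\varepsilon$. Then $|u-u'|\le9\varepsilon$. Put $A'=\{u'\le-1\}$. Moving along normals to $\Sigma'$ shows that $d_{A'}=(u'+1)_+$. Hence $d_H(A,A')\le9\varepsilon$.

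Write $\nu'=\nabla u'$. Since $\operatorname{lfs}_{\Sigma'}>1$, the principal curvatures of $\Sigma'$ are less than $1$ in absolute value, and $p\mapsto s=p-\nu'(p)$ is a proper analytic embedding of $\Sigma'$ onto $\partial A'$. Put
$$r(s)=1+\min(2,\operatorname{lfs}_{\Sigma'}(p))\in(2,3].$$
This function is continuous. By (F2), $u'(s+r(s)\nu'(p))=r(s)-1$. Therefore
$$\text{the open exterior tangent ball of radius } r(s)\text{ at }s\text{ misses }A'.\tag{12}$$
In particular $\operatorname{rch}A'\ge2$. This proves the last assertion of Theorem A.

### 5.3 Curves

Let $M$ be one-dimensional with reach at least $2$, and apply §5.2 to $A=M$. We find the new curve as a union of geodesics of $A'$.

**Short paths in $A'$.** This step localizes the midpoint argument of [BLW]. Put $\ell_r(D)=2r\arcsin(D/2r)$. Given $x_0\in A'$, choose $r\in(2,3]$ with $r\le r(s)$ for all $s\in\partial A'\cap\bar B(x_0,30)$. We claim:

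(∗) Any $p,q\in A'\cap\bar B(x_0,6)$ with $D=|p-q|<2r$ are joined in $A'$ by a path of length at most $\ell_r(D)$.

Write $D=2r\sin(\phi/2)$ with $0\le\phi<\pi$. Let $s$ be a point of $A'$ nearest to the midpoint of $[p,q]$, at distance $\delta\le D/2$. If $\delta>0$, the exterior ball of radius $r$ at $s$ has its centre at distance $r-\delta$ from the midpoint. By (12) it contains neither $p$ nor $q$, so $r^2\le(r-\delta)^2+D^2/4$. In all cases, $\delta\le r(1-\cos\frac\phi2)$. Hence
$$|p-s|^2+|q-s|^2=2\delta^2+D^2/2\le4r^2(1-\cos\tfrac\phi2).$$

Both new chords have length at most $D/2+\delta\le\frac12(1+\tan\frac\phi4)D$. Write their lengths as $2r\sin(\phi_i/2)$. The display says that $\cos\phi_1+\cos\phi_2\ge2\cos\frac\phi2$. The sum-to-product formula then gives $\phi_1+\phi_2\le\phi$.

Now iterate the subdivision. The sum of $\ell_r$ over the chords never increases, so all vertices stay in $\bar B(x_0,30)$. The mesh tends to $0$ geometrically. A limit of these polygons proves (∗).

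Let $d'$ be the intrinsic metric of $A'$. By (∗), $|p-q|\le d'(p,q)\le\frac\pi2|p-q|$ whenever $|p-q|<4$.

**Choice of the curve.** For each component $M_j$ of $M$, let $A_j$ be the set of points of $A'$ that project to $M_j$. The sets $A_j$ are closed and uniformly separated. The Lipschitz map $\pi_{A'}$ sends $M_j$ into $A_j$. The map $\pi_M\circ\pi_{A'}$ on $M_j$ is homotopic to the identity along short paths, obtained by projecting segments to $M$.

If $M_j$ is a circle, let $\Gamma_j$ be a shortest loop in $A_j$ whose projection to $M_j$ has nonzero degree. It exists by Arzelà–Ascoli. It is an isometrically embedded circle in $(A',d')$. Otherwise a shortcut would split it into two shorter loops, one of which has nonzero degree.

If $M_j$ is a line, choose points $p_{\pm i}\in M_j$ tending to its two ends. Join $\pi_{A'}(p_{-i})$ to $\pi_{A'}(p_i)$ by a shortest path in $A_j$. For large $i$, these paths all meet the compact fibre of $A_j$ over a fixed point of $M_j$. A subsequence converges to an isometrically embedded line $\Gamma_j$ in $(A',d')$. It is properly embedded in $\mathbb R^d$, by the comparison of the two metrics.

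So $\Gamma=\bigcup_j\Gamma_j$ is a topological one-dimensional submanifold.

**Its reach.** Fix $x_0\in\Gamma$ and take $r$ as above. Suppose $x\in B(x_0,r)$ has distinct nearest points $p,q\in\Gamma$, at distance $t<r$. By (∗), they lie in the same $\Gamma_j$ and are joined in $\Gamma_j$ by an arc of length at most $\ell_r(|p-q|)$. This arc avoids $B(x,t)$. Radial projection to the sphere shows that its length is at least $\ell_t(|p-q|)>\ell_r(|p-q|)$, a contradiction.

Hence $\operatorname{lfs}_\Gamma>2$ everywhere. By Lemma 2, $\pi_M(\Gamma_j)=M_j$, so $d_H(\Gamma,M)\le9\varepsilon$. Corollary 4, rescaled, and Lemma 2 now give (a) for $n=1$.

### 5.4 Parts (b) and (c)

Again let $R=1$. In each case we construct a proper smooth embedding $\Phi$ of $\mathbb R^d$ with $\|D\Phi-\mathrm{id}\|\le\varepsilon$. We check (4) for $\Phi(M)$ and apply Corollary 4.

It suffices to consider $p,q\in M$ with $z=q-p$ and $|z|\le4$. Let $z^\perp$ be the component of $z$ normal to $T_pM$, so that $|z^\perp|\le|z|^2/2$. Write $\Phi(q)-\Phi(p)=D\Phi(p)z+\xi$. It suffices to show that
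$$\mathcal Q:=\frac{2\,|D\Phi(p)z^\perp+\xi|}{|D\Phi(p)z+\xi|^2}\le1-\vartheta .$$

**Part (b).** We supply the missing radial stretch by a corrugation in the style of Kuiper [K]. Let $\omega>0$ be a small absolute constant, and let $L\ge\omega^{-2}$ be large. Put $\alpha=\varepsilon/\rho$ and
$$\Phi(x)=(x+b(x),\psi(x)),\qquad b=\Big(\varepsilon-\frac\alpha{2\omega}\sin2\omega\rho\Big)e,\qquad\psi=\frac{2\sqrt\alpha}\omega\sin\omega\rho .$$
For large $L$, the map $\Phi$ moves points by at most $2\varepsilon$. With absolute implied constants,
$$Db=\alpha\big(I-(1+\cos2\omega\rho)ee^T\big)+O(\alpha\omega),\qquad\nabla\psi=2\sqrt\alpha\cos(\omega\rho)\,e+O(\sqrt\alpha\,\omega),$$
and $D^2b=O(\alpha\omega)$, $D^2\psi=O(\sqrt\alpha\,\omega)$. Since $2\cos^2\omega\rho=1+\cos2\omega\rho$, we get
$$D\Phi^TD\Phi=(1+2\alpha)I+O(\alpha\omega).$$
The two components of $\xi$ are $O(\alpha\omega|z|^2)$ and $O(\sqrt\alpha\,\omega|z|^2)$, where $\alpha=\alpha(p)$. So for every $v\in\mathbb R^d$,
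$$|D\Phi(p)v+\xi|^2=(1+2\alpha)|v|^2+O\big(\alpha\omega(|v|^2+|z|^4)\big).$$
Taking $v=z^\perp$ and $v=z$ gives
$$\mathcal Q\le\frac{1+\alpha+C\alpha\omega}{1+2\alpha-C\alpha\omega}\le1-\frac\alpha2$$
for $\omega$ small.

**Part (c).** Let $\Phi(x)=x+\varepsilon(\rho^{-1/2}-\rho^{-1})x$. It moves $x$ by at most $\varepsilon|x|^{1/2}$, and
$$D\Phi=\big(1+\varepsilon\rho^{-1/2}-\varepsilon\rho^{-1}\big)I-\varepsilon\big(\tfrac12\rho^{-1/2}-\rho^{-1}\big)ee^T.$$
For $L\ge4$, the eigenvalues of this symmetric matrix lie between $1+\frac\varepsilon2\rho^{-1/2}$ and $1+\varepsilon\rho^{-1/2}-\varepsilon\rho^{-1}$. Also $\xi=O(\rho^{-3/2}|z|^2)$, where $\rho=\rho(p)$. For large $L$,
$$\mathcal Q\le\frac{1+\varepsilon\rho^{-1/2}-\varepsilon\rho^{-1}+C\rho^{-3/2}}{1+\varepsilon\rho^{-1/2}-C\rho^{-3/2}}\le1-\frac\varepsilon{2\rho}.$$
This completes the proof of Theorem A. ∎

## 6. Proof of Theorem D

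### Part 1

Let $I\subset\mathbb R^{n+1}$ be a segment of length $3$, and let $B$ be the closed unit ball. Put $D_k=I+(2k+1)B$ and $M=\bigcup_{k\ge0}\partial D_k$. This hypersurface has reach $1$.

Let $D_k'$ be the compact region bounded by $F(\partial D_k)$. Let $\delta_k\to0$ be the largest displacement on $\partial D_k$. Homotopy invariance of degree and convexity of $D_k$ give
$$\{d_I<2k+\tfrac12\}\subset D'_k\subset D_k+\delta_kB.$$
So the regions $D_k'$ are nested, and (F3) gives $D_k'+2B\subset D'_{k+1}$. Hence
$$D_0'+2kB\subset D_0+(2k+\delta_k)B.$$
Comparing support functions and letting $k\to\infty$ gives $D_0'\subset D_0$.

At each point of $\partial D_0'$, the inner tangent unit ball lies in $D_0'\subset I+B$, so its centre lies in $I$. These centres form a compact connected set, hence a subsegment $J$. From $\partial D_0'\subset J+B\subset D_0'$ and the convexity of $J+B$, we get $D_0'=J+B$. Since $D_0'\supset I$, the segment $J$ is not a point. So $\partial D_0'$ is a cylinder with two hemispherical caps, which is not $C^2$. ∎

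### Part 2

Let $\Delta\subset\mathbb R^n$ be the closed unit ball centred at $-e_1$. Let $M$ be the boundary of the $1$-neighbourhood of $\Delta\times\{1,5,\dots,4m+1\}$. It has reach $1$ and diameter at most $4m+4$. Near the vertical axis it consists of the graphs of
$$2k+(-1)^k\phi,\qquad \phi=1-\sqrt{1-d_\Delta^2},\qquad 0\le k\le2m+1.$$
As $h\to0$, the function $h^{-2}\phi(hs)$ converges in $C^1_{\rm loc}$ to $\psi(s)=\frac12(s_1)_+^2$.

Suppose the assertion fails. Then there are admissible $M'$ and $F$, along a sequence $h\to0$, such that the displacement is $o(h^2)$, or $\|dF-\mathrm{id}\|=o(h)$, or $\operatorname{rch}M'\ge1-o(h^2)$.

**Blow-up.** By Lemmas 1 and 2, near the axis $M'$ consists of graphs $2k+f_k$, with $Df_k(x)=O(h+|x|)$ and $D^2f_k$ bounded. On $|x|=O(h)$, the bound on $\nabla\mathrm{II}$ gives $h\|D^3f_k\|\le K+o(1)$. Along a subsequence, $h^{-2}f_k(hs)$ therefore converges in $C^2_{\rm loc}(\mathbb R^n)$ to a function $g_k$ with
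$$|g_k-(-1)^k\psi|\le\Lambda,\qquad\operatorname{Lip}(D^2g_k)\le K.$$
In the first two cases $\nabla g_0=\nabla\psi$, which is impossible because $\psi$ is not $C^2$. So $\operatorname{rch}M'\ge1-o(h^2)$, and (3) gives $\|D^2g_k\|\le1$.

Put $y_k=(g_k-g_{k+1})/2$. Let $p,q$ be the points of sheets $k$ and $k+1$ over $hs$. Their normals are nearly opposite, so
$$|\nu(p)-\nu(q)|^2=4-4h^2|\nabla y_k|^2+o(h^2),\qquad|p-q|^2=4-8h^2y_k+o(h^2).$$
By (2),
$$2y_k\le|\nabla y_k|^2.\tag{13}$$

**Comparison.** Let $\psi_k=\psi$ for even $k$, and $\psi_k=0$ for odd $k$. Then $y_k-\psi_k\le\Lambda$, $2\psi_k=|\nabla\psi_k|^2$ and $|\nabla\psi_k|\le|s|$. For $\tau>0$, the function $y_k-\psi_k-\tau\log(1+|s|^2)$ attains its maximum. At a maximum point, (13) gives
$$2y_k\le\Big|\nabla\psi_k+\frac{2\tau s}{1+|s|^2}\Big|^2\le2\psi_k+4\tau+\tau^2.$$
So the maximum is at most $2\tau+\tau^2/2$. Letting $\tau\to0$ gives $y_k\le\psi_k$ everywhere.

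**A nearly rigid layer.** Put $\sigma=1/(4K)$ and $\beta=2\Lambda/m$. At the points $0$ and $-\sigma e_1$, all the $y_k$ are nonpositive, while
$$\sum_{k=0}^{2m-1}y_k=\tfrac12(g_0-g_{2m})\ge-\Lambda.$$
So for some even $k$, the function $y(t)=y_k(te_1)$ satisfies $y(0)\ge-\beta$ and $y(-\sigma)\ge-\beta$.

On $[0,\infty)$, the function $y-t^2/2$ is concave and bounded, hence nondecreasing. Thus $-\beta\le y(t)-\frac12t_+^2\le0$ at $t=-\sigma,0,\sigma,2\sigma$. Taking a third difference,
$$\tfrac12\sigma^2-4\beta\le y(2\sigma)-3y(\sigma)+3y(0)-y(-\sigma)\le K\sigma^3=\tfrac14\sigma^2.$$
This gives $m\le512K^2\Lambda$, a contradiction. ∎
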